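\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=\textnormal{(\alph*)}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
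\title[Orbit Spaces of Polynomial Vector Fields]{Every Exotic $\R^4$ is the Orbit Space of a Polynomial Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\ge4$, we construct a polynomial vector field on $\R^{n+1}$ that depends polynomially on finitely many real parameters. We show that every contractible smooth $n$-manifold without boundary is its orbit space for some values of the parameters. In particular, every exotic $\R^4$ is the orbit space of a polynomial vector field on $\R^5$, and one bound on the degree serves for all of them.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The product of an exotic $\R^4$ with a line is diffeomorphic to $\R^5$. Hence, each exotic $\R^4$ is the orbit space of a smooth vector field on $\R^5$. V.I.~Arnol'd asked whether a field of this kind can be written down with polynomial, or trigonometric polynomial, components~\cite{arnold}. Weierstrass approximation does not help, since it controls a field only on a compact set. Even the simplest known exotic $\R^4$'s are described by infinite handle diagrams~\cite{bg,ehl}, and a general one has no finite description.

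Arnol'd's question led Calcut, Gompf, and McCarthy to ask which spaces arise as orbit spaces of flows~\cite{cgm}. They found an obstruction coming from the fundamental group, and they realized complex projective spaces by quadratic vector fields. Calcut and Gompf then proved that orbit spaces of gradient fields of Morse functions are locally contractible and weakly equivalent to the underlying manifold~\cite{cg}. They also pointed out that exotic $\R^4$'s yield uncountably many smooth fields on $\R^5$ that are topologically, but not smoothly, equivalent.

We show that polynomial fields realize everything that Arnol'd's smooth construction does. By Corollary~\ref{main}, for each $n\ge4$ there is a single polynomial vector field $v_\beta$ on $\R^{n+1}$, depending polynomially on finitely many real parameters $\beta$, with the following property: \emph{for every contractible smooth $n$-manifold $X$ without boundary, there are a value of $\beta$ and a diffeomorphism $X\times\R\to\R^{n+1}$ that carries the lines $\{x\}\times\R$ onto the orbits of $v_\beta$.} Thus, one finite-dimensional family of polynomial fields on $\R^5$ has all exotic $\R^4$'s, large and small, among its orbit spaces.

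The family is produced by a finite recipe, in which several exponents must be taken sufficiently large. We do not compute these exponents, or the parameters belonging to any particular $X$. So, we prove that the polynomial fields sought by Arnol'd exist, but we do not print one. We prove nothing about trigonometric polynomials.

The proof has two halves. Theorem~\ref{model} puts the flow on $X\times\R$ into a normal form on $\R^n\times\R$. In this form, the last coordinate decreases along orbits inside one fixed tube and increases outside it. All information about $X$ is then carried by a time-dependent vector field $V$ on $\R^n$. Theorem~\ref{family} shows that one polynomial family imitates every such normal form. Its orbits spin rapidly, and averaging over the spin produces coefficients that are not polynomial. These coefficients are concentrated near a very sparse sequence of heights, where they read $V$ from the digits of $\beta$.

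Several ingredients have a history. Cutting orbits by small disjoint transverse disks goes back to Wilson~\cite{wilson}, and our tube plays the role of a wrinkle in the sense of Eliashberg and Mishachev~\cite{em}. Producing Lie brackets by fast oscillations, and approximating arbitrary flows with finitely many fields, are standard in control theory~\cite{liu,as}. Boshernitzan~\cite{bosh} and Bournez and Pouly~\cite{bp} stored arbitrary functions in the real constants of a fixed algebraic differential equation. Their constructions use auxiliary variables and control one solution. Here, no extra variables are available and all orbits must be controlled at once.

Section~\ref{definitions} fixes notation and proves a stability criterion. Section~\ref{main_results} contains the two theorems and their corollary. Section~\ref{examples} lists some consequences and open questions.

\section{Definitions and Preliminaries}\label{definitions}

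Fix an integer $n\ge4$. Manifolds are smooth, Hausdorff, and second countable, and they have no boundary unless one is mentioned. Vector fields are smooth but need not be complete.

\begin{definition}
Let $X$ be an $n$-manifold, and let $\tau$ be the second coordinate on $X\times\R$. A vector field $Z$ on $\R^{n+1}$ is an \emph{$X$-field} if some diffeomorphism $X\times\R\to\R^{n+1}$ carries $\pd_\tau$ to a positive multiple of $Z$.
\end{definition}

\begin{remark}\label{basic}
An $X$-field has no zeros. Its orbit space, with the smooth structure that makes the quotient map a submersion, is diffeomorphic to $X$. If an $X$-field exists, then $X$ is contractible. Diffeomorphisms of $\R^{n+1}$ and multiplication by positive functions take $X$-fields to $X$-fields.
\end{remark}

\begin{claim}\label{stable}
Let $Z$ be an $X$-field. Let $\cW$ be a closed set containing an open set that every orbit of $Z$ enters and never leaves. Then, there is a positive continuous function $\e$ on $\cW$ with the following property. If $|Z'-Z|<\e$ on $\cW$ and every forward orbit of $Z'$ eventually stays in $\cW$, then $Z'$ is an $X$-field.
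\end{claim}

\begin{proof}
Identify $\R^{n+1}$ with $X\times\R$. After subtracting a function on $X$ from $\tau$, we may assume $\{\tau\ge0\}\subset\cW$. Fix a smooth proper function $\varrho:X\to[0,\infty)$, and take $\e$ so small that $Z'\tau>|Z'\varrho|$ on $\cW$. Rescale $Z'$ to be complete. A half-orbit in $\cW$ on which $\tau$ is bounded would stay in a compact subset of $\cW$. This is impossible, since $Z'\tau$ has a positive lower bound there. So, $\tau\to\infty$ along each forward orbit, and each backward orbit leaves $\{\tau\ge0\}$. As $\{\tau=0\}$ is crossed only upward, each orbit meets it exactly once. The flow of $Z'$ gives the required diffeomorphism.
\end{proof}

Taking $\cW=\R^{n+1}$ shows that $X$-fields form an open set in the fine $C^0$ topology. A \emph{small perturbation} will mean one that is small in this topology.

We use two classical theorems. First, if $X$ is a contractible $n$-manifold, then $X\times\R$ is diffeomorphic to $\R^{n+1}$ (Stallings~\cite{stallings}). Second, both closed complementary regions of a smooth, properly embedded copy of $\R^n$ in $\R^{n+1}$ are diffeomorphic to a closed half-space (Cantrell and Stallings; see~\cite{cks}).

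Write points of $\R^n$ as $y=(z,w,y')\in\C\times\C\times\R^{n-4}$, with $z=z_1+iz_2$ and $w=w_1+iw_2$. Put $\jy=(1+|y|^2)^{1/2}$ and $\R^n_*=\{zw\neq0\}$. The torus $T^2$ acts by rotating $z$ and $w$, with generators $\pd_\theta$ and $\pd_\chi$ respectively. Define the $T^2$-invariant objects:
\begin{gather*}
r=(|z|^2-2)^2+(|w|^2-2)^2+|y'|^2,\qquad \rho=\frac{r-1}{r+1},\\
b=\frac{|z|^4|w|^2}{\jy^{20}},\qquad U=b^4\,(z_1\pd_{z_1}+z_2\pd_{z_2}),\qquad f=\frac{|z|^2}{\jy^2}.
\end{gather*}
Note that $0\le f<1$, and that $Uf>0$ on $\R^n_*$. The \emph{lens} $L=\{\rho\le0\}$ is a compact subset of $\R^n_*$, and $0$ is a regular value of $\rho$. Its middle slice $\Gamma=L\cap\{|z|^2=2\}$ is a copy of $T^2\times D^{n-3}$ transverse to $U$.

The last coordinate of $\R^n\times\R$ is the \emph{height}, denoted $u$ or $t$. A vector is \emph{horizontal} if it is tangent to a level of the height. A closed set is \emph{narrow} if its intersection with $\R^n\times I$ is a compact subset of $\R^n_*\times I$ for each compact interval $I$. If $E=E_0\pd_u+E_1$ with $E_1$ horizontal, we put:
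\[
\|E\|=|E_0|+|E_1|/\jy .
\]

\begin{definition}\label{model_def}
A \emph{model field} is a vector field on $\R^n\times\R$ of the form:
\[
\rho\,(\pd_u+V)+U
\]
where $V$ is horizontal and is supported in a narrow subset of $\{u\ge0\}$.
\end{definition}

\section{Main Results}\label{main_results}

\begin{theorem}\label{model}
For each contractible $n$-manifold $X$, some model field is an $X$-field.
\end{theorem}

\begin{proof}
We begin with an $X$-field and improve it by diffeomorphisms, positive rescalings, and small perturbations. At each stage, the current field is written $Z=W+g\,\pd_u$ with $W$ horizontal.

Let $A=\{z_1>3,\ w_1>3\}\subset\R^n_*$. Fix a positive function $\rho_1$ on $\R^n$ that equals $\rho$ outside a compact subset of $\R^n_*$. Call $Z$ \emph{localized} if it equals $\rho_1\pd_u+U$ outside a narrow subset of $A\times(1,\infty)$.

\begin{claim}\label{start}
There are a narrow set $Q\subset A\times(1,\infty)$, diffeomorphic to a closed half-space, and an $X$-field that equals $\rho_1\pd_u+U$ outside a narrow subset of $\Int Q$.
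\end{claim}

\begin{proof}[Proof of Claim~\ref{start}]
Let $F:\{z_1>0\}\to[3,\infty)$ be smooth and proper, and let $P$ be the complement of $\{u>F(y)\}$ in $\R^{n+1}$. Using a neighborhood of a ray in $X$, choose an embedding $\iota:\R^n\to X$ that is proper on $\{z_1\le1\}$. Choose a smooth function $k$ on $\R^n$ with $k\ge F+|y|$ on $\{z_1\ge1\}$. The embedding $(y,u)\mapsto(\iota(y),u-k(y))$ carries $\pd_u$ to $\pd_\tau$ and is proper on $P$. By the two theorems quoted in Section~\ref{definitions}, the closure of the complement of the image of $P$ is a half-space. So, the restriction to $P$ extends to a diffeomorphism $\R^{n+1}\to X\times\R$. This gives an $X$-field equal to $\pd_u$ on $P$.

Next, apply to all levels one diffeomorphism of $\R^n$ that carries $\{z_1>0\}$ into $A$. Then, apply to level $u$ the time-$u$ map of $U/\rho_1$, which carries $A$ into itself when $u\ge0$. Finally, multiply by $\rho_1$. The image of $\{u\ge F-1\}$ serves as $Q$.
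\end{proof}

The next claim is our tool for changing the sign of $g$. Given a narrow set $K\subset A\times(1,\infty)$, we consider locally finite sequences $I_1,I_2,\ldots$ of compact intervals in $(1,\infty)$, listed from left to right, with $I_m\cap I_{m+2}=\emptyset$. Each comes with compact intervals $I'_m\subset\Int I_m$ whose interiors cover $[\min_Ku,\infty)$. Let $K_m\subset\R^n$ be the projection of $K\cap(\R^n\times I_m)$.

\begin{claim}\label{screens}
Suppose $W\neq0$ on $K$, and let $M$ be a continuous function on $K$. If the intervals $I_m$ are short enough, then for any numbers $\eta_m>0$ there are finite families $\cD_m$ of flat $(n-1)$-disks in $\R^n$ and a function $h=\sum h_m$ such that:
\begin{enumerate}
\item The disks in $\cD_m\cup\cD_{m+1}\cup\cD_{m+2}$ are pairwise disjoint. For $D\in\cD_m$, the \emph{screen} $D\times I_m$ is transverse to $Z$.
\item The function $h$ is smooth off the screens. Near a screen, it is a smooth function minus $J\one$, where $\one$ is the indicator of the side into which $Z$ points. Here, $J\ge0$ is smooth, $ZJ=0$, and $J=0$ near the boundary of the screen.
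\item Off the screens, $Zh\ge0$ everywhere and $Zh>M$ on $K$.
\item The disks in $\cD_m$ have diameter less than $\eta_m$ and lie in the $\eta_m$-neighborhood of $K_m$. The function $h_m$ is supported in the product of this neighborhood with $I'_m$, and $|h_m|,|\pd_uh_m|<\eta_m$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{screens}]
Take the intervals so short that, for each $y\in K_m$, the vectors $W(y,u)$ with $u\in I_m\cup I_{m+1}\cup I_{m+2}$ lie in an open half-space. Then, $K$ is a union of compact sets $K'\subset\R^n\times\Int I'_m$, finitely many for each $m$, with the following property. Some unit vector $e$ satisfies $W(y,u)\cdot e>0$ for all these $u$ and all $y$ in the projection of $K'$. We treat the sets $K'$ one at a time, in order of increasing $m$. Let $\Lambda$ be the union of the disks already placed in $\cD_{m-2}$, $\cD_{m-1}$, and $\cD_m$. It is a compact hypersurface transverse to $W(\cdot,u)$ for $u\in I_m$.

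Use orthonormal coordinates with first axis $e$. Choose distinct numbers $a_\kappa\in[0,1)$ for $\kappa\in\Z^{n-1}$, and a constant $R$ that is large compared with $n$ and with $|W|/(W\cdot e)$ near $K'$. For small $\delta$, consider the disjoint disks of radius $R\delta$ that are perpendicular to $e$ and have centers $\delta(k+a_\kappa,\kappa)$, $k\in\Z$. Near $K'$, an orbit crosses the central half of one of these disks at time intervals $O(\delta)$. By transversality, it stays within $2R\delta$ of $\Lambda$ only for a time $O(\delta)$. So, there is $R'$, independent of $\delta$, such that the forward orbit of each point of $K'$ crosses, within time $R'\delta$, the central half of a disk that misses $\Lambda$. Put the finitely many disks that occur into $\cD_m$.

Let $D$ be one of them. For a point near $D\times I_m$, let $S$ be the signed time since its orbit crossed the hyperplane of $D$. Let $(p,u_D)$ be the point of crossing, with $p$ measured from the center of $D$. Add to $h_m$ the function:
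\[
h_D=C\delta\,\psi_1(p/\delta)\,\psi_2(u_D)\,\psi_3(S/\delta),\qquad C>\max\nolimits_{K'}|M|.
\]
Here, $\psi_1\ge0$ is supported in the open ball of radius $R$ and equals $1$ on its central half. The function $\psi_2\ge0$ is supported in $\Int I'_m$ and equals $1$ near the heights of $K'$. The function $\psi_3$ has compact support and is smooth except for a downward jump at $0$. Away from $0$, its derivative is nonnegative, and it equals $1$ on $[-R',R']$. As $Z=\pd_S$, properties (a)--(c) hold.

On the hyperplane of $D$, the functions $S$ and $p$ do not depend on $u$. So, $\pd_uS$ and $\pd_up$ are $O(\delta)$ on the support of $h_D$, and hence $h_D$ and $\pd_uh_D$ are $O(\delta)$. The supports overlap a bounded number of times, so (d) holds for small $\delta$.
\end{proof}

We always take $\eta_m<1/10$. The claim requires $W\neq0$, so we must remove the points where $Z$ points straight down.

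\begin{claim}\label{no_down}
There is a localized $X$-field such that $W\ne0$ wherever $g\le0$, and $W$ is transverse to zero on $\R^n_*\times\R$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{no_down}]
Start with Claim~\ref{start}, and perturb so that $W$ is transverse to zero on $Q$. The zeros of $W$ in $Q$ form two disjoint, properly embedded $1$-manifolds $C_-$ and $C_+$, on which $g<0$ and $g>0$ respectively. Let $\Sigma$ be the $2$-skeleton of a triangulation of $Q$ having $C_-$ as a subcomplex. By general position, we may assume $\Sigma$ misses $C_+$. Let $O\subset A\times(1,\infty)$ be a narrow neighborhood of $\Sigma$ that misses $C_+$.

Apply Claim~\ref{screens} with $K=O\cap\{g\ge0\}$ and $M=g$. Off the screens, $Z(u-h)<0$ on $O$. The screens miss $C_-$. By general position, we may assume that $\Sigma$ misses the vertical segments through the centers of the disks. Push $\Sigma$ radially off each screen. If the $\eta_m$ are small, then $\Sigma$ stays in $\Int O$. Now, smooth $h$ by replacing each $\one$ with a monotone function of $y\cdot e$, changing it only in a thin layer that misses $\Sigma$. We still have $|h|,|\pd_uh|<1/2$, so $u-h$ may be taken as a new height coordinate. This change preserves the zeros of $W$ and the sign of $g$ at each of them. We have arranged that $g<0$ on a closed regular neighborhood $N$ of $\Sigma$, and that $W\neq0$ on $\pd N$.

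The obstructions to extending $W|\pd N$ to a map $N\to\R^n-\{0\}$ lie in the groups:
\[
H^n(N,\pd N;\Z)\cong H_1^{\rm lf}(\Sigma;\Z),\qquad
H^{n+1}(N,\pd N;\Z/2)\cong H_0^{\rm lf}(\Sigma;\Z/2).
\]
These equal the corresponding locally finite homology groups of the half-space $Q$, so they vanish. Hence, there is a horizontal field $W'$ that has no zeros in $N$ and equals $W$ outside a closed subset of $\Int N$. Then, $Z=gY+W'$ where $Y=\pd_u+(W-W')/g$. Integrating $Y$ gives a level-preserving diffeomorphism, supported in a narrow subset of $A\times(1,\infty)$, that carries $Y$ to $\pd_u$. In the new coordinates, the horizontal part of $Z$ is the image of $W'$. It is nonzero wherever $g\le0$. A small perturbation restores transversality.
\end{proof}

Take $Z$ as in Claim~\ref{no_down}, and apply Claim~\ref{screens} with $K=\{g\le0\}$ and $M=-g$. Then, $Z(u+h)>0$ off the screens, so all downward motion of $u+h$ occurs in the jumps. We will gather these jumps into one copy of the lens.

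First, we join the disks to $\Gamma$. The zero set of $W$ in $\R^n_*\times\R$ is one-dimensional, so it disconnects no level. By taking the intervals short, we may therefore assume that there are connected open sets $O_m\subset\R^n_*$ containing $\Gamma\cup K_m$ with the following property. At each $y\in O_m$, the vectors $W(y,u)$ with $u\in I_m$ are nonzero and make angles less than $\pi/8$ with each other. Join each $D\in\cD_m$ to $\Gamma$ by an arc in $O_m$ that leaves $\pd D$ and $\pd\Gamma$ along their outward conormals. The disks in $\cD_{m-1}\cup\cD_m\cup\cD_{m+1}$ are disjoint and as small as we please, so the interior of the arc can be made to miss them and $\Gamma$. By winding the arc into a tight helix (one-dimensional convex integration), we arrange that no tangent line meets the convex cone spanned by $W(y,I_m)$ except at $0$. By general position, arcs with equal or consecutive indices $m$ are embedded and disjoint.

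Each arc now thickens to a thin $(n-1)$-dimensional band that joins $\Gamma$ smoothly to $D$ and is transverse to $W(\cdot,u)$ for all $u\in I_m$. Let $\Gamma_m$ be the union of $\Gamma$ with the disks in $\cD_m$ and their bands. The closed set:
\[
\cG=(\Gamma\times\R)\cup\bigcup\nolimits_m(\Gamma_m\times I_m)
\]
lies in an open hypersurface $\cG'$ that is tangent to $\pd_u$ and transverse to $Z$.

Second, we make the height constant along orbits near $\cG$, except at the jumps. Near $\cG'$, use coordinates $(p,S)$ with $p\in\cG'$ and $Z=\pd_S$. There, $u+h=u_0(p,S)-J(p)\one$, where $u_0$ is smooth and $\pd_Su_0\ge0$. Replace $u+h$ with:
\[
\tilde u=u_0\big(p,\;S-\lambda(p)\,\e\,k(S/\e)\big)-J(p)\,\psi .
\]
Here, $\lambda$ is a cutoff on $\cG'$ that equals $1$ near $\cG$. The function $k$ is supported in $[-1,1]$ and satisfies $k'\le1$ and $k(s)=s$ near $0$. The width $\e>0$ is a function of the height of $p$, with $\e$ and $\e'$ small. Finally, $\psi$ is a smooth monotone function of $y\cdot e$ that differs from $\one$ only in a very thin layer about the screen; it will be chosen last. Call the part of this layer where $J\neq0$ a \emph{core}. Over $u\le0$, we make all choices independent of $u$.

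Since $\cG'$ is tangent to $\pd_u$, we have $\pd_uS=O(S)$. So, $\pd_u\tilde u$ differs by $O(\e+|\e'|)$ from a convex combination of the two one-sided values of $\pd_u(u+h)$. Hence, we may take $\tilde u$ as a new height coordinate, and it is as close to $u$ as we please. In the new coordinates, $g\ge0$ outside the cores. Also, $g\le0$ on a neighborhood $\mathcal N$ of the union of $\Gamma\times\R$ and the sets $\Gamma_m\times I''_m$. Here, $I''_m$ is slightly smaller than $I_m$ and contains in its interior the heights of the cores belonging to $\cD_m$. The set $\mathcal N$ can be chosen independently of $\psi$.

Third, we move the lens into position. Push $\pd\Gamma$ out along the bands and across the disks of $\Gamma_m$, and then back again, during the interval $I''_m$. This gives a smooth family of embeddings $\iota_u:\Gamma\to\R^n_*$, equal to the inclusion for $u\le0$. The image of $\iota_u$ lies in level $u$ of $\mathcal N$, and its interior contains the part of each disk that lies in a core at that height. A point of $L$ is determined by $s=|z|^2-2$ and by the point $p\in\Gamma$ on its $U$-orbit. Let $\Phi_u(p,s)$ be the image of $\iota_u(p)$ under the flow of $W(\cdot,u)$ for time $\e_1(u)s$. The size of $W$ and the lower bound on its normal component do not depend on $\psi$. So, we can choose $\e_1>0$ such that $\Phi_u$ embeds $L$ in level $u$ of $\mathcal N$, and then choose $\psi$ such that the cores lie in the interior of the image. Take $\e_1$ constant for $u\le0$. For those $u$, the map $\Phi_u$ just compresses $L$ along the orbits of $U$. It extends to a compactly supported diffeomorphism of $\R^n_*$ that preserves each oriented orbit of $U$. By isotopy extension, the whole family extends to a level-preserving diffeomorphism with narrow support.

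Pull $Z$ back by this diffeomorphism. Now, $g\le0$ on $L\times\R$ and $g\ge0$ elsewhere, so $g=0$ on $\pd L\times\R$. After rescaling, we have:
\begin{enumerate}
\item $Z=\rho\,\pd_u+U$ outside a narrow set.
\item $\rho g\ge0$, and $Z=\kappa U$ on $\pd L\times\R$ for some function $\kappa>0$.
\item For $u\le0$, $Z=g(y)\pd_u+U$ with $g\ge0$.
\end{enumerate}

It remains to adjust $g$. Over $u\le-2$, replace $g$ with a convex combination of $g$ and $\rho$ that depends on $u$ and equals $\rho$ for $u\le-3$. This preserves (a) and (b). The old and new fields agree on $\cW=\{u+f\ge-1\}$, and they point into $\cW$ along its boundary since $g+Uf>0$ there. For a large constant $\mu$, both fields increase $u+\mu f$ at a rate bounded below on $\{u\le0\}$. So, all orbits of both fields enter $\cW$. By Claim~\ref{stable}, the new field is an $X$-field.

Now, $g/\rho$ is smooth and nonnegative. It equals $1$ outside a narrow subset of $\{u\ge-3\}$. A small perturbation makes it positive. Altering it in a thin neighborhood of $\pd L\times\R$ is again a small perturbation of $Z$, so we may assume it equals $\kappa$ on $\pd L\times\R$. Both changes can be made in a narrow subset of $\{u\ge-4\}$. Divide $Z$ by $g/\rho$. The result is $\rho\,\pd_u+W$ with $W=U$ on $\pd L\times\R$, so $V=(W-U)/\rho$ is smooth. After a translation of $u$, this is a model field. This proves Theorem~\ref{model}.
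\end{proof}

\begin{theorem}\label{family}
There are an integer $N$ and a polynomial vector field $v_\beta$ on $\R^{n+1}$, depending polynomially on $\beta\in\R^{N+1}$, with the following property. For each $n$-manifold $X$, if some model field is an $X$-field, then $v_\beta$ is an $X$-field for some $\beta$.
\end{theorem}

\begin{proof}
We define a family $Z_\beta$ that is not algebraic, construct a rational family that is close to $Z_\beta$ in suitable coordinates, and then choose $\beta$.

A complex horizontal field has \emph{$\chi$-weight} $k$ if pushing it forward by $w\mapsto e^{-is}w$ multiplies it by $e^{iks}$. The \emph{$\theta$-weight} is defined in the same way using $z$. Let $Y_1,\ldots,Y_N$ be the real and imaginary parts of the following fields of $\chi$-weight $1$:
\[
\alpha\,w\,P\quad\text{and}\quad\alpha\,z_1w\,P .
\]
Here, $\alpha$ is one of $b^2$, $b^2z_1$, $b^2z_2$, $b^2|w|^2$, $b^2y'_j$, and $P$ is one of $\pd_\chi$, $w_1\pd_{w_1}+w_2\pd_{w_2}$, $\pd_{z_1}$, $\pd_{z_2}$, $\pd_{y'_j}$. All derivatives of the $Y_i$ are bounded, and $\|Y_i\|=O(b)$.

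\begin{claim}\label{lie}
Every compactly supported field on $\R^n_*$ is a uniform limit, with respect to $\|\cdot\|$, of elements of the Lie algebra $\mathfrak g$ generated by $Y_1,\ldots,Y_N$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{lie}]
Complexify $\mathfrak g$. We first show that $\varphi\,\pd_\chi\in\mathfrak g$ for every nonconstant monomial $\varphi$ in the functions $\alpha w$ and $\alpha\bar w$. If $\varphi_j$ has $\chi$-weight $k_j$, then:
\begin{equation}\label{witt}
[\varphi_1\pd_\chi,\varphi_2\pd_\chi]=i(k_2-k_1)\varphi_1\varphi_2\,\pd_\chi .
\end{equation}
This handles monomials of degree $2$ and weight $0$. For $\chi$-invariant functions $p$ and $q$:
\[
[pw\,\pd_\chi,\,qw\,\pd_{z_1}]-[qw\,\pd_\chi,\,pw\,\pd_{z_1}]=(p\,\pd_{z_1}q-q\,\pd_{z_1}p)\,w^2\pd_\chi .
\]
Adding the cases $(p,q)=(\alpha,\alpha'z_1)$ and $(\alpha',\alpha z_1)$ gives $2\alpha\alpha'w^2\pd_\chi$. So, all monomials of degree $2$ occur. A monomial of degree at least $3$ has a factor whose weight is not half of the total weight, so~\eqref{witt} completes the induction.

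By the Stone--Weierstrass theorem, these monomials span a dense subspace of $C_0(\R^n_*)$. Finally, $[\varphi\,\pd_\chi,b^2wP]=i\varphi\,b^2wP-b^2w(P\varphi)\,\pd_\chi$, and the last term lies in the closure of $\mathfrak g$. Hence, so does every compactly supported multiple of $P$. The fields $P$ span each tangent space of $\R^n_*$.
\end{proof}

Let $\gamma=(1+\sqrt5)/2$. Fix a real number $\xi$ such that $\dist(q\gamma-\xi,\Z)\le q^{-11}$ for infinitely many positive integers $q$; such $\xi$ are dense by the Baire category theorem. Define:
\[
\sigma(t)=t^{20}\big(\sin^2\pi t+\sin^2\pi(\gamma t-\xi)\big),\qquad
B(x)=\frac1{2\pi}\int_0^{2\pi}2\cos^2\!s\;e^{ix\sin s}\,ds .
\]
The function $B$ is real and has bounded derivatives. Also, $B(0)=1$, $|B|\le1$, and $B(x)=O(1/|x|)$. For $T\ge1$ and $\beta=(\beta_0,\ldots,\beta_N)\in[-1,1]^{N+1}$, put:
\[
\omega(t)=\frac4{1+(t/T)^{20}},\qquad\rho_\omega=\rho+\omega,\qquad a(t)=t^{10}B(\sigma(t))^2\cos^2\beta_0t .
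\]
On $\{t\ge1\}$, define:
\[
V_\beta=a(t)\Big(\frac{\rho_\omega}{\rho_\omega^2+t^{-20}}\,U+\sum_{i=1}^Nt\cos(\beta_it)\,Y_i\Big),\qquad
Z_\beta=\rho_\omega(\pd_t+V_\beta)+t^{-3}U .
\]

Until $T$ is fixed below, all constants, exponents, and thresholds are independent of $\beta$ and $T$. Estimates are meant for large $t$ and are uniform in $y$. For vector fields, $O(\cdot)$ refers to $\|\cdot\|$. A function or horizontal field is \emph{tempered} if it and each of its partial derivatives is bounded by a power of $t$. A level-preserving diffeomorphism is \emph{moderate} if it increases $\|\cdot\|$ by at most a power of $t$.

Let $V$ and $V'$ be tempered horizontal fields. We say $V'$ \emph{imitates} $V$ to order $k$ if there is a moderate $\Theta$, defined for large $t$, such that:
\[
\Theta_*(\pd_t+V')=\pd_t+V+O(t^{-k}),\quad\Theta_*U=U+O(t^{-k}),\quad\rho\circ\Theta^{-1}=\rho+O(t^{-k}).
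\]
In that case, any field that imitates $V'$ to sufficiently high order imitates $V$ to order $k$. Moreover, with $C$ depending only on $V$:
\begin{equation}\label{transfer}
\Theta_*\big(\rho_\omega(\pd_t+V')+t^{-3}U\big)=\rho_\omega(\pd_t+V)+t^{-3}U+O(t^{C-k}).
\end{equation}

\begin{claim}\label{rules}
Put $\lambda=t^{-l}$ and $\Omega=t^m$. The following hold to any given order $k$, provided that first $l$ and then $m$ is taken large enough.
\begin{enumerate}
\item If $V(y,t,s)$ is tempered and $2\pi$-periodic in $s$ with mean $\bar V$, then $V(y,t,\Omega)$ imitates $\bar V$.
\item If $V_0$, $F_1$, and $F_2$ are tempered, then $V_0+\lambda\Omega'\cos\Omega\,F_1+2\lambda^{-1}\sin\Omega\,F_2$ imitates $V_0+[F_1,F_2]$.
\item Let $V_0$ and $Y$ be tempered, of $\chi$-weights $0$ and $1$, with $\|V_0\|,\|Y\|\le t^Cb$. Put $H=\sigma\sin\Omega\cdot b/(b+\lambda)$. Then, $V_0+2\cos^2\Omega\,\re Y+(\pd_tH)\,\pd_\chi$ imitates $V_0+B(\sigma)\re Y$.
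\end{enumerate}
In \textnormal{(a)} and \textnormal{(b)}, the diffeomorphism is within $O(t^{-k})$ of the identity in the $C^1$ sense on each level.
\end{claim}

\begin{proof}[Proof of Claim~\ref{rules}]
Below, $C$ denotes exponents that do not depend on $l$ or $m$. For (a), let:
\[
\Theta(y)=y-\frac1{\Omega'}\int_0^\Omega(V-\bar V)\,ds .
\]
The integral is tempered and periodic in its upper limit. So, $\Theta-\mathrm{id}$ and its $y$-derivative are $O(t^{C-m})$, while $\pd_t\Theta=\bar V-V+O(t^{C-m})$. This proves (a). Note that $\Theta$ enlarges horizontal errors by at most a constant factor.

For (b), apply on level $t$ the flow of $F_1(\cdot,t)$ for time $-\lambda\sin\Omega$. This cancels the term $\lambda\Omega'\cos\Omega\,F_1$ exactly, and it leaves:
\[
\pd_t+V_0+2\lambda^{-1}\sin\Omega\,F_2+2\sin^2\Omega\,[F_1,F_2]+O(\lambda t^C).
\]
The map is $O(\lambda t^C)$-close to the identity in the $C^1$ sense on each level. Now, apply (a).

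For (c), rotate $w$ through the angle $-H$. This map is moderate and preserves $\rho$. It cancels the term $(\pd_tH)\,\pd_\chi$ and multiplies $Y$ by $e^{iH}$. It also adds $-(FH)\,\pd_\chi$ to each of the fields $F=V_0$, $\re Y$, $U$. Since $\jy|\nabla b|=O(\sqrt b)$, we have:
\[
b\,\jy\,\Big|\nabla\frac b{b+\lambda}\Big|=O(\sqrt\lambda),\qquad b\,\Big(1-\frac b{b+\lambda}\Big)\le\lambda .
\]
So, the added terms are $O(\sqrt\lambda\,t^C)$, as is the effect of replacing $e^{iH}Y$ with $e^{i\sigma\sin\Omega}Y$. Now, apply (a) and the definition of $B$.
\end{proof}

\begin{claim}\label{rational}
There is $T_0$ such that, for each $T\ge T_0$, there is a vector field $v_\beta$ on $\R^n\times\R$ with the following properties. Its components are rational functions of $(x,t,\beta)$ without real poles, and for $\beta\in[-1,1]^{N+1}$:
\begin{enumerate}
\item For $t\le T$, the vertical component is at least $1/2$ and the horizontal component is $O(\jx)$, locally uniformly in $t$.
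\item A level-preserving diffeomorphism of $\{t\ge T_0\}$ carries $v_\beta$ to $Z_\beta+O(t^{-20})$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{rational}]
Call a field \emph{elementary} if it is a finite sum of terms $\re(e^{i\varphi(t)}F)$ of the following kind. The phase $\varphi$ is a real polynomial whose coefficients are affine in $\beta$. The field $F$ is tempered and has definite $\theta$- and $\chi$-weights. Its components are rational in $(y,t,\omega)$, with a $T^2$-invariant denominator that is bounded below by a negative power of $t$.

Write $B$ for $B(\sigma(t))$. Then, $V_\beta=B^2S_0+B^2S_1$, where $S_0$ is the part proportional to $U$ and $S_1$ is the part involving the $Y_i$. Both are elementary. We make four replacements using Claim~\ref{rules}, each with new $\lambda$ and $\Omega$. Each new field imitates the previous one to as high an order as we please.

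First, part (c) with $\re Y=BS_1$ gives $B^2S_0+2\cos^2\Omega\,BS_1+G_1$, where $G_1=(\pd_tH)\,\pd_\chi$ is elementary. Second, the field $F=S_0/(b^2|w|^2)$ is $\chi$-invariant and annihilates $w$, so:
\[
S_0=[b^2w_1\pd_\chi,\,w_2F]-[b^2w_2\pd_\chi,\,w_1F].
\]
Multiply all four entries by $B$ and apply part (b) twice. The result is $BS_2+G_1$, where $S_2$ is elementary and its terms have $\chi$-weight $1$ and norm at most $t^Cb$. Third, part (c) gives $2\cos^2\Omega\,S_2+G_1+G_2$. Fourth, $G_1+G_2=b\psi\,\pd_\chi$ for a tempered $T^2$-invariant function $\psi$. With $b_0=|z|^2\jy^{-10}$, we have:
\[
G_1+G_2=[b_0w_1\pd_\chi,\,\psi\,b_0w_2\pd_\chi],
\]
and we apply part (b) once more. We conclude that $V_\beta$ is imitated, to any desired order, by an elementary field:
\[
S=\sum\nolimits_j\re(e^{i\varphi_j}F_j),\qquad\|F_j\|\le t^C|z|^2\jy^{-4},
\]
in which each $F_j$ has $\chi$-weight $1$ and some $\theta$-weight $m_j$.

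Next, we remove the factors $e^{i\varphi_j}$. Choose distinct points $\zeta_j$ on the unit circle and a large number $d\in\frac12+\Z$. Define:
\[
\zeta=\frac{z^2}{|z|^2+t^{-2d}\jy^4},\qquad p_j(\zeta)=\frac{2t^d}{1+t^{2d}|\zeta-\zeta_j|^2}.
\]
With $\eta=1-|\zeta|$, the mean of $p_j(e^{2is}\zeta)$ over $s$ equals:
\[
2t^d\,(1+t^{2d}\eta^2)^{-1/2}\,\big(1+t^{2d}(2-\eta)^2\big)^{-1/2}=1+O(t^{-2d}+t^d\eta).
\]
Since $\eta\|F_j\|\le t^{C-2d}$, the tempered periodic field:
\[
V(y,t,s)=\sum\nolimits_jp_j(e^{2is}\zeta)\re(e^{i\varphi_j}F_j)
\]
has mean $S+O(t^{C-d})$. By Claim~\ref{rules}(a), taking $d$ large and then $\Omega=t^m$ with $m$ large makes $V(y,t,\Omega)$ imitate $S$ to any desired order.

Choose real polynomials $\pi_j$ on $\C=\R^2$ such that $\pi_j-\delta_{jk}$ vanishes to high order at $\zeta_k$ for all $j$ and $k$. Define:
\begin{gather*}
H=\sum\nolimits_j\pi_j(\zeta)\,(\varphi_j-m_j\Omega),\\
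v_0=\rho_\omega\Big(\pd_t+\Omega'\pd_\theta+\sum\nolimits_jp_j(\zeta)\re F_j\Big)+t^{-3}U,\qquad v=v_0+(v_0H)\,\pd_\chi .
\end{gather*}
The map $(z,w)\mapsto(e^{-i\Omega}z,e^{-iH}w)$ is moderate, because $\jy|\nabla\zeta|$ is bounded by a power of $t$. It carries $v$ exactly to:
\[
\rho_\omega\Big(\pd_t+\sum\nolimits_jp_j\re\big(e^{i(m_j\Omega+H)}F_j\big)\Big)+t^{-3}U,
\]
where $p_j$ and $H$ are now evaluated at $e^{2i\Omega}\zeta$. Where this argument is farther than $1/t$ from $\zeta_j$, we have $p_j\le2t^{2-d}$. Where it is closer, $m_j\Omega+H-\varphi_j$ is smaller than any prescribed power of $1/t$, provided that the order of vanishing of the $\pi_j-\delta_{jk}$, which is chosen last, is high enough. So, the sum equals $V(y,t,\Omega)$ up to a horizontal error $O(t^{C+2-d})$. By~\eqref{transfer}, we can thus arrange that a moderate diffeomorphism carries $v$ to $Z_\beta+O(t^{-20})$.

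Finally, pass to the coordinates $x=(z,\sqrt t\,w,y')$. Invariant rational functions of $y$ are rational in $(x,t)$. So are the fields $t^dF_j$, because $F_j$ is odd in $w$ and $d\in\frac12+\Z$. Thus, $v=\rho_\omega\pd_t+P/Q$, where the horizontal field $P$ and the function $Q$ are polynomial in $(x,t,\beta,\omega)$. For large $t$, we have $Q\ge t^{-C}$ and $|P/Q|\le t^C\jx$. The function $r_1=t^2r$ is a nonnegative polynomial in $(x,t)$, and $r_1\ge4t^2$ when $t\le0$. Put $\epsilon=(1+t^2)^{-M}$ and define:
\[
v_\beta=\Big(\frac{r_1-t^2+\epsilon}{r_1+t^2+\epsilon}+\omega\Big)\pd_t+\frac{PQ}{Q^2+\epsilon\,(1+|P|^2/\jx^2)} .
\]
This field has no real poles. The first fraction is always at least $-1$ and is at least $3/5$ for $t\le0$, while $\omega\ge2$ for $|t|\le T$. The horizontal part has length at most $\jx/\sqrt\epsilon$. This proves (a). For large $t$, the difference $v_\beta-v$ is $O(t^C\epsilon)$ with $C$ independent of $M$. So, (b) holds for large $M$.
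\end{proof}

Fix constants $\mu,c_0>0$ with $\rho+\mu\,Uf\ge c_0$ on $\R^n$. Let $\ell=u+\mu f$ and $u_*=-\mu-3$. Note that $|d\ell(E)|=O(\|E\|)$, and that $\{\ell\ge-1\}$ lies in $\{u\ge u_*+1\}$. Now, let $Z=\rho(\pd_u+V)+U$ be a model field that is an $X$-field.

\begin{claim}\label{target}
There are smooth functions $c_1(u),\ldots,c_N(u)$ that vanish for $u\le-1$, and a positive continuous function $\e(u)$, with the following property. A field $Z'$ on $\R^n\times\R$ is an $X$-field provided that each of its orbits meets $\{\ell\ge-1\}$ and:
\begin{equation}\label{close}
\Big\|Z'-\rho\Big(\pd_u+\sum c_iY_i\Big)-U\Big\|\le\e(u)\quad\text{for }u\ge u_*+1 .
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{target}]
We first prove this with $V$ in place of $\sum c_iY_i$. If $\e$ is small, then off the support of $V$ we have $Z'\ell\ge c_0/2$, and $\|Z'\|$ and $Z'\log\jy$ are bounded by absolute constants. Let:
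\[
\cW=\{\ell\ge-1,\ \log\jy\le R(\ell)\},
\]
where $R$ grows so fast that $\Int\cW$ contains the support of $V$, and $Z'$ increases $R(\ell)-\log\jy$ at a rate bounded below off that support. Then, every orbit of $Z'$, and of $Z$, enters $\Int\cW$ and never leaves. As $\cW$ meets each slab $\R^n\times I$ in a compact set, Claim~\ref{stable} supplies $\e(u)$.

By Claim~\ref{lie}, $V$ can be approximated, within any positive continuous function of $u$, by a locally finite sum of terms $c(u)F$. Here, $c$ has compact support in $(-1,\infty)$ and $F$ is an iterated bracket of the $Y_i$. The proof of Claim~\ref{rules}(b) also applies when $F_1$ and $F_2$ are supported in a compact interval of heights, with $\lambda$ and $1/\Omega'$ taken to be small constants. The diffeomorphism is then the identity outside that interval. Its $C^1$ distance from the identity on each level, and the error, are as small as we please. This replaces a term $c(u)[F,F']$ with multiples of $F$ and $F'$ by functions of $u$. Repeat until no brackets remain, making each new error small in view of the diffeomorphisms already chosen. Only finitely many steps affect any compact interval.

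We obtain functions $c_i$ and a level-preserving diffeomorphism, equal to the identity for $u\le-1$, that carries $\rho(\pd_u+\sum c_iY_i)+U$ to within $\e/2$ of $Z$. It preserves $\{\ell\ge-1\}$ and increases $\|\cdot\|$ by at most a continuous function of $u$. So, the claim holds with a smaller $\e$.
\end{proof}

It remains to choose $\beta$. Take $T\ge T_0$ in $\frac12+\Z$. It will have to exceed a few more constants, none of which depends on $X$. Introduce a new height on $\{t\ge T\}$ by:
\[
u(t)=u_*+\int_T^t\nu\,dt,\qquad\nu=a+t^{-3}.
\]
In this coordinate, $Z_\beta=\nu\rho_\omega(\pd_u+\sum\tilde c_iY_i)+\kappa U$, where:
\[
\tilde c_i=\frac a\nu\,t\cos\beta_it,\qquad\kappa=t^{-3}+\frac{a\rho_\omega^2}{\rho_\omega^2+t^{-20}} .
\]
Since $a\le t^{10}$, we have:
\[
\Big|\frac{\nu\rho_\omega}\kappa-\rho_\omega\Big|\le\frac{|\rho_\omega|\,a\,t^{-20}}{t^{-23}+a\rho_\omega^2}\le\tfrac12\sqrt a\;t^{-17/2}\le t^{-3}.
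\]
Changing the height and dividing by $\kappa$ enlarges the error in Claim~\ref{rational}(b) by at most $O(t^{13})$. So, in suitable coordinates, a positive multiple of $v_\beta$ has the form:
\begin{equation}\label{star}
\big(\rho+\omega+O(t^{-3})\big)\Big(\pd_u+\sum\tilde c_iY_i\Big)+U+O(t^{-3}).
\end{equation}

Let $q_1<q_2<\cdots$ be the integers $q>T$ with $\dist(q\gamma-\xi,\Z)\le q^{-5}$. Call the interval $|t-q_j|\le q_j^{-5}$ the $j$th \emph{window}. If $q$ is the integer nearest to $t$, then $\sigma(t)$ is comparable to $t^{20}\big(|t-q|^2+\dist(q\gamma-\xi,\Z)^2\big)$. Hence, $t^{10}B(\sigma)^2=O(t^{-10})$ off the windows. Its integral $A_j$ over the $j$th window is bounded, and by the choice of $\xi$ it exceeds a fixed $A_0>0$ for infinitely many $j$.

Since $\dist(q\gamma,\Z)\ge1/(3q)$ for all $q\ge1$, we have $q_{j+1}\ge q_j^5/6$. Consequently, for any numbers $x_j\in[-1,1]$ there is $\beta_*\in[-1,1]$ such that:
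\begin{equation}\label{read}
\cos\beta_*t=x_j+O(q_j^{-4})\quad\text{on the $j$th window, for all }j .
\end{equation}
Indeed, start at $0$, adjust $\beta_*$ by at most $\pi/q_j$ at step $j$ to make $\cos\beta_*q_j=x_j$, and pass to the limit.

Let $M(u)\ge1$ be an increasing function that exceeds all $|c_i|$ and $|c_i'|$; it will be specified at the end. We choose $\beta_0$ using~\eqref{read}. Let $u_j$ be the value of $u$ at the start of the $j$th window, and let $\Delta_j$ be its increase across that window. Then, $\Delta_j=A_jx_j^2+O(q_j^{-4})$. These error terms, together with the total increase of $u$ off the windows, sum to $O(T^{-2})$. We take $T$ so large that this sum is less than $1/2$. For $k=1,2,\ldots$ in turn, select a finite block of indices $j$ with $A_j>A_0$, and make the numbers $A_jx_j^2$ in the block equal, with sum $1$. Put $x_j=0$ for all other $j$. Then, $u(t)\to\infty$. From the start of block $k$ to the start of block $k+1$, we have $u\le u_*+k+1$. Taking each block long enough and late enough, we obtain, whenever $u(t)\ge u_*+1$:
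\begin{equation}\label{slow}
M(u(t)+1)\le t,\qquad\sum_{q_j>t-1}\Delta_j^2\,M(u_j+1)\le\frac1{M(u(t))}.
\end{equation}

Next, choose $\beta_i$ for $i\ge1$ using~\eqref{read} with $x_j=c_i(u_j)/q_j$. On the $j$th window, $t\cos\beta_it=c_i(u_j)+O(q_j^{-3})$. Off the windows, $\tilde c_i=O(t^{-6})$. Thus, $\tilde c_i$ is bounded by a function of $u$ that does not depend on $M$, and $\tilde c_i=O(t^{-3})$ for $u\le-1$. In particular, for $u\le-1$ the field~\eqref{star} equals $(\rho+\omega)\pd_u+U+O(t^{-3})$. We now fix $T$ so large that this field increases $\ell$ at rate at least $c_0/2$. This fixes the family $v_\beta$, independently of $X$.

For $u\ge u_*+1$, put $h_i(u)=\int_u^\infty(\tilde c_i-c_i)\,du$. We have:
\[
(\tilde c_i-c_i)\,du=a\,(t\cos\beta_it-c_i)\,dt-t^{-3}c_i\,dt .
\]
The first term contributes at most $\Delta_j^2M(u_j+1)+O(q_j^{-3})$ on the $j$th window, and it is $O(t^{-9})\,dt$ off the windows. The second is $O(t^{-2})\,dt$. So, \eqref{slow} gives $h_i=O(1/M(u))$. Apply to level $u$ the map:
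\[
y\mapsto y+\psi(u)\sum h_i(u)Y_i(y),
\]
where $\psi$ is a cutoff that equals $0$ for $u\le-2$ and $1$ for $u\ge-1$. For large $M$, this is a diffeomorphism. As $h_i'=c_i-\tilde c_i$, it replaces $\tilde c_i$ with $c_i$ in~\eqref{star}, up to an error $C(u)/M(u)$. Here, $C(u)$ is a continuous function that does not depend on $M$. By~\eqref{slow}, the terms $\omega$ and $O(t^{-3})$ obey a bound of the same form. Choose $M$ so large that the resulting field $Z'$ satisfies~\eqref{close} and still increases $\ell$ at rate at least $c_0/4$ for $u_*\le u\le-1$.

Extend our change of coordinates over $\{t\le T\}$, taking levels to levels, and extend the positive rescaling in any way. By Claim~\ref{rational}(a), every orbit reaches $\{t>T\}$ and stays there. In the part of that region where $\ell\le-1$, the norm $\|Z'\|$ is bounded and $Z'\ell\ge c_0/4$. So, every orbit meets $\{\ell\ge-1\}$. By Claim~\ref{target}, $Z'$ is an $X$-field, and hence so is $v_\beta$. Multiplying $v_\beta$ by a positive common denominator makes it polynomial in $(x,t,\beta)$. This proves Theorem~\ref{family}.
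\end{proof}

Theorems~\ref{model} and~\ref{family}, together with Remark~\ref{basic}, give our main conclusion.

\begin{corollary}\label{main}
Let $n\ge4$, and let $v_\beta$ be the polynomial family of Theorem~\ref{family}. An $n$-manifold $X$ is contractible if and only if $v_\beta$ is an $X$-field for some $\beta$. In particular, there is an integer $d$ such that every exotic $\R^4$ is the orbit space of a nowhere zero polynomial vector field on $\R^5$ of degree at most $d$.
\end{corollary}

\begin{remark}
The manifold $X$ enters only through the sequences $x_j$ in~\eqref{read}. These depend on a choice of diffeomorphism $X\times\R\to\R^{n+1}$, which we have not made explicit. We make no assertion about $v_\beta$ for the remaining values of $\beta$.
\end{remark}

\section{Examples and Questions}\label{examples}

\begin{example}
For $n=4$, the orbit spaces of the family include the small exotic $\R^4$'s of~\cite{bg,ehl} and the universal $\R^4$ of Freedman and Taylor~\cite{ft}. They also include Taubes's continuum of pairwise nondiffeomorphic examples~\cite{taubes}. If $X$ is homeomorphic to $\R^4$, then an $X$-field is topologically equivalent to a constant field. A smooth equivalence of two such fields induces a diffeomorphism of their orbit spaces. So, the family contains continuum many fields that are all topologically equivalent to a constant field, no two of which are smoothly equivalent. The phenomenon noted in~\cite{cg} therefore occurs among polynomial fields of bounded degree.
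\end{example}

\begin{example}
Let $Z$ be any smooth field on $\R^{n+1}$, $n\ge4$, that has a transverse hypersurface $X$ meeting each orbit exactly once. Then, $Z$ is an $X$-field, so it is smoothly equivalent to some $v_\beta$. The hypersurface need not be simply connected at infinity, and it need not be the interior of a compact manifold. Thus, being polynomial places no restriction on the end of such an orbit space.
\end{example}

\begin{question}
What is the least degree $d$ for which Corollary~\ref{main} holds? Only countably many fields have rational coefficients. Which exotic $\R^4$'s do they realize?
\end{question}

\begin{question}
Our proof uses $n\ge4$ both in Stallings's theorem and for the torus action. Is every contractible open $3$-manifold the orbit space of a polynomial vector field on $\R^4$?
\end{question}

\begin{question}
Is some exotic $\R^4$ the orbit space of a trigonometric polynomial vector field on $\R^5$? Such a field descends to the $5$-torus, so it has no coordinate that can play the role of our height $t$.
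\end{question}

\begin{thebibliography}{99}

\bibitem{as} A.~Agrachev and A.~Sarychev, \emph{Control on the manifolds of mappings with a view to the deep learning}, J. Dyn. Control Syst. \textbf{28} (2022), 989--1008.

\bibitem{arnold} V.I.~Arnol'd, \emph{Problems on singularities and dynamical systems}, Developments in Mathematics: the Moscow School, Chapman \& Hall, London, 1993, 251--274.

\bibitem{bg} \v Z.~Bi\v zaca and R.E.~Gompf, \emph{Elliptic surfaces and some simple exotic $\R^4$'s}, J. Differential Geom. \textbf{43} (1996), 458--504.

\bibitem{bosh} M.~Boshernitzan, \emph{Universal formulae and universal differential equations}, Ann. of Math. \textbf{124} (1986), 273--291.

\bibitem{bp} O.~Bournez and A.~Pouly, \emph{A universal ordinary differential equation}, Log. Methods Comput. Sci. \textbf{16} (2020); arXiv:1702.08328.

\bibitem{cg} J.S.~Calcut and R.E.~Gompf, \emph{Orbit spaces of gradient vector fields}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1732--1747.

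\bibitem{cgm} J.S.~Calcut, R.E.~Gompf, and J.D.~McCarthy, \emph{On fundamental groups of quotient spaces}, Topology Appl. \textbf{159} (2012), 322--330.

\bibitem{cks} J.S.~Calcut, H.C.~King, and L.C.~Siebenmann, \emph{Connected sum at infinity and Cantrell--Stallings hyperplane unknotting}, Rocky Mountain J. Math. \textbf{42} (2012), 1803--1862.

\bibitem{ehl} S.~Eli, J.~Hom, and T.~Lidman, \emph{Distinguishing exotic $\R^4$'s with Heegaard Floer homology}, arXiv:2601.08767.

\bibitem{em} Y.~Eliashberg and N.M.~Mishachev, \emph{Wrinkling of smooth mappings and its applications. I}, Invent. Math. \textbf{130} (1997), 345--369.

\bibitem{ft} M.H.~Freedman and L.R.~Taylor, \emph{A universal smoothing of four-space}, J. Differential Geom. \textbf{24} (1986), 69--78.

\bibitem{liu} W.~Liu, \emph{An approximation algorithm for nonholonomic systems}, SIAM J. Control Optim. \textbf{35} (1997), 1328--1365.

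\bibitem{stallings} J.~Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem{taubes} C.H.~Taubes, \emph{Gauge theory on asymptotically periodic $4$-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

\bibitem{wilson} F.W.~Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
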